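# Tetrahedral and Piled-Up Order of the Triangular Lattice Folded in the Face-Centred Cubic Lattice

Claude

*Autonomous unpublished manuscript*

We consider the 96-vertex model of a triangular lattice folded in the Face-Centred Cubic lattice, at negative bending rigidity $K$. Its phase diagram has so far been obtained from variational approximations and finite strips. We prove that the lattice remains wrapped on one tetrahedron, with a positive tetrahedral order parameter, for all $K<-\frac38\ln3\simeq-0.412$. We then prove that the piled-up phase exists for all $K<-\frac34\ln3\simeq-0.824$. This excludes the cluster variation value $K\simeq-0.852$ for the piling transition. All four types of fold are retained. The main step shows that the sum over folds leaving the tetrahedron is a positive definite function of the remaining domain walls, which permits a comparison with a subcritical Ising model.

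## 1. Introduction

Folding the triangular lattice in the Face-Centred Cubic (FCC) lattice gives a discrete model of a phantom polymerised membrane [1]. Bowick, Golinelli, Guitter and Mori [2] studied it at negative bending rigidity by the cluster variation method (CVM). As $K$ decreases they found an octahedral, a tetrahedral and a piled-up phase, separated by transitions at $K_{G3}\simeq-0.294$ and $K_{P3}\simeq-0.852$. They pointed out that the error of the approximation is hard to assess.

Later work has been numerical. Using the density-matrix renormalisation group, Nishiyama found two weakly discontinuous transitions, at $-0.32(1)$ and $-0.76(1)$ [3]. A transfer matrix calculation with a modified folding rule gave $-0.32(1)$ and $-0.76(10)$ [4]. His estimate $-0.270(2)$ for planar folding [5] translates into $K_{P3}=-0.810(6)$ if only complete and acute folds are kept. Whether this truncation is harmless was questioned in [3]. We know of no proof of order at negative $K$ in the full model.

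In this paper we prove that tetrahedral order and piled-up order both occur, on intervals which give the bounds
$$K_{G3}\ \ge\ -\tfrac38\ln3=-0.4119\ldots,\qquad K_{P3}\ \ge\ -\tfrac34\ln3=-0.8239\ldots \tag{1.1}$$
The second bound rules out the CVM value. It is compatible with the later estimates and lies within 2% of the last of them. Piled-up order is detected by local observables with the same symmetries as the order parameters of [2].

In Section 2 we express the model through two families of domain walls. Section 3 collects two consequences of the Kac–Ward formula. In Section 4 we introduce the order parameters and prove the two theorems. Section 5 discusses what remains open.

## 2. The 96-vertex model

### 2.1. Foldings and their weights

The FCC lattice consists of the points of $\mathbb Z^3$ with even coordinate sum. A folding $X$ maps the vertices of the triangular lattice to it, sending neighbours to points at distance $\sqrt2$. The reference piled state sends the three sublattices to $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$.

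We fix a finite union $D$ of triangles forming a topological disc, and require $X$ to agree with the reference state at all vertices not interior to $D$. The positive constants $c,C$ below depend on $K$, but never on $D$ or on the position in $D$.

A fold of angle $\theta$ has energy $K\cos\theta$. If $w,w'$ are the two vertices opposite its edge, then $|X(w)-X(w')|^2=3(1-\cos\theta)$. With
$$u=e^{2K/3},$$
the weights are as follows, up to a common factor.

| fold | $\theta$ | squared distance | weight | in $\omega$ | in $\tau$ |
|---|---|---|---|---|---|
| complete | $0^\circ$ | 0 | $1$ | no | no |
| acute | $71^\circ$ | 2 | $u$ | yes | no |
| obtuse | $109^\circ$ | 4 | $u^2$ | no | yes |
| no fold | $180^\circ$ | 6 | $u^3$ | yes | yes |

The last two columns define sets $\omega$ and $\tau$ of edges of $D$. A folding has weight
$$u^{|\omega|+2|\tau|}. \tag{2.1}$$
In the spin language of [2], $\omega$ consists of the domain walls of $\sigma_{\rm st}$, and $\tau$ of those of $z\sigma_{\rm st}$. Both spins are set to $+1$ outside $D$.

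### 2.2. Colours and domain walls

The reduction $Y=X\bmod 2$ is a folding on a single tetrahedron. Give an edge the colour $i\in\{1,2,3\}$ of the coordinate which is constant along it. The colours depend only on $Y$, and each triangle has one edge of each colour.

Let $G_i$ be the graph of edges of $D$ with colour $i$, and put $\omega_i=\omega\cap G_i$, $\tau_i=\tau\cap G_i$. The degrees in $G_i$ are at most three. Its *even subgraphs*, those with all degrees even, are therefore unions of disjoint cycles.

Across an edge of colour $i$, the difference $X(w)-X(w')$ has $i$-th component $0$ or $\pm2$. Its other two components are both zero or both $\pm1$. Hence the edge belongs to $\tau$ exactly when $X_i(w)\ne X_i(w')$, and to $\omega$ exactly when $Y(w)\neq Y(w')$. This gives the following rule.

**Colour rule.** Consider the edges of colours 1 and 2 at a vertex. Two of them at $60^\circ$ have different colours. Two of them flanking an edge $e$ of colour 3 have the same colour if and only if $e\notin\omega$.

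Part (a) of the next lemma is a weighted form of the dressed colouring representation of [1]. Part (b) uses Kempe exchanges, as in the Ising embedding of [6].

**Lemma 1.**

*(a) For fixed $Y$, the map $X\mapsto(\tau_1,\tau_2,\tau_3)$ is a bijection onto the triples of even subgraphs of $G_1,G_2,G_3$.*

*(b) The coordinate $Y_3$ determines $G_3$ and $\omega_1\cup\omega_2$. For fixed $Y_3$, the map $Y\mapsto\omega_3$ is a bijection onto the even subgraphs of $G_3$.*

*Proof.* The image of a triangle and the type of fold determine the image of its neighbour. Starting outside $D$, we can thus recover $Y$ from $\omega$, and $X$ from $(\omega,\tau)$.

(a) The minimum of $X_i$ over a triangle changes by $\pm1$ across $\tau_i$ and is unchanged across other edges. Thus $\tau_i$ is even. On a cycle $\gamma$ of $G_i$, the coordinate $X_i$ has a constant value $n$. Replacing $X_i$ by $2n-X_i$ inside $\gamma$ preserves $Y$ and replaces $\tau$ by the symmetric difference $\tau\triangle\gamma$. Starting from $X=Y$, we obtain every triple.

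(b) An edge of colour 1 or 2 lies in $\omega$ exactly when its opposite vertices have different $Y_3$. At a vertex with $d$ edges of colour 3, there are $6-2d$ angles of $60^\circ$ between the other edges. The total number of changes between colours 1 and 2 around the vertex is even, so $\omega_3$ is even by the colour rule. On a cycle $\gamma$ of $G_3$, the map $Y$ takes two values. Exchanging the other two values inside $\gamma$ preserves $Y_3$ and replaces $\omega$ by $\omega\triangle\gamma$. Every even subgraph is therefore obtained. ∎

## 3. Ising estimates

### 3.1. Pfaffian vertex weights

We recall the Kac–Ward formula [7,8]. Take a finite graph drawn in the plane with straight edges, crossings being allowed, and real edge weights $x_e$. Define a matrix on directed edges by $\Lambda_{ee'}=x_e\exp(\frac i2\angle(e,e'))$ when $e'$ follows $e$ without backtracking, and zero otherwise. Here $\angle$ is the turning angle. Then
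$$\det(1-\Lambda)=\Big(\sum_{S\ {\rm even}}(-1)^{{\rm crossings}(S)}\prod_{e\in S}x_e\Big)^2. \tag{3.1}$$

We need a version with weights on vertices. Let $H$ be a finite subgraph of the triangular lattice. At each vertex $v$, list the edges counterclockwise and choose a real antisymmetric matrix $M^v$ indexed by them. For a set $I$ of these edges, ${\rm Pf}_I M^v$ denotes the Pfaffian of the corresponding submatrix. It equals 1 for empty $I$ and 0 for odd $|I|$. Write $S_v$ for the edges of $S$ at $v$, and set
$$\mathcal Z(M)=\sum_{S\subset H}\prod_v{\rm Pf}_{S_v}M^v .$$
The norm computation in the following lemma is that of [8,9].

**Lemma 2.** *We have $\mathcal Z(M)^2=\det(1-\Lambda)$, where a step through $v$ between its edges $j<k$, in either direction, has weight $M^v_{jk}\exp(\frac i2\angle)$. Moreover $\|\Lambda\|=\max_v\|M^v\|$. If this norm is less than one, then $\mathcal Z(M)>0$.*

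*Proof.* Cut the edges at $v$ on a small circle around it, and join the cut points by chords of weights $\epsilon M^v_{jk}$, $j<k$. Give the edges of $H$ weight $1/\epsilon$, apply (3.1), and let $\epsilon\to0$.

An even subgraph contains at least as many chords as edges of $H$, with equality exactly when the chords pair up the occupied cut points. The crossing signs then produce the Pfaffians. In the formal expansion of $\ln\det(1-\Lambda)$ over closed walks, only walks alternating between edges and chords survive. The two turns on a chord add up to the turn at $v$. This proves the identity.

The matrix $\Lambda$ splits into orthogonal blocks, each connecting the edges entering a vertex to those leaving it. If the edges at $v$ have directions $\vartheta_1<\vartheta_2<\cdots$, its block has entries $-i\,e^{-i\vartheta_j/2}M^v_{jk}\,e^{i\vartheta_k/2}$, and hence norm $\|M^v\|$. Finally, when $\|\Lambda\|<1$, the real function $\mathcal Z(sM)$ has no zero on $0\le s\le1$ and equals 1 at $s=0$. ∎

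We shall use the elementary bound $\|M\|^2\le\sum_{j<k}M_{jk}^2$ for real antisymmetric matrices.

### 3.2. A cluster representation

Let $G$ be a finite subgraph of the triangular lattice with degrees at most three. Fix $r<1$ and positive numbers $y_v$ such that
$$y_v\le r/\sqrt3\quad\text{at degree three},\qquad y_v\le r\quad\text{elsewhere}. \tag{3.2}$$
Give an even subgraph $\zeta$ the weight $\prod_{v\in\zeta}y_v$. This is the Ising high-temperature expansion with edge weights $x_{vw}=\sqrt{y_vy_w}$. Its partition function $Z$ has the form of Lemma 2, with $\|\Lambda\|\le r$.

The possible patterns $\zeta_v$ form a vector space $V_v$ over $\mathbb Z_2$. It has dimension one at degree two and dimension two at degree three. Vertices of lower degree play no part. Give a subspace $L\subset V_v$ the weight $q_v(L)=q_{\dim L}$, where
$$\begin{aligned}(q_0,q_1)&=(1-y_v,\ y_v)&&\text{at degree two},\\ (q_0,q_1,q_2)&=\big(1-\tfrac75y_v,\ \tfrac15y_v,\ \tfrac45y_v\big)&&\text{at degree three}.\end{aligned} \tag{3.3}$$
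Then $\sum_{L\ni j}q_v(L)$ equals 1 for $j=0$ and $y_v$ for $j\ne0$.

For a family $\eta=(\eta_v)$ of subspaces, let $\mathcal C(\eta)$ be the group of even subgraphs with $\zeta_v\in\eta_v$ for all $v$. Define the probability measure
$$\phi(\eta)\ \propto\ |\mathcal C(\eta)|\prod_vq_v(\eta_v). \tag{3.4}$$
If $\eta$ has law $\phi$, a uniform element of $\mathcal C(\eta)$ has the Ising law above. This is a Fortuin–Kasteleyn representation with five states at each trivalent vertex, of the kind studied by Chayes and Lei [10].

For a triangle $t$, let $\mathcal A_R(t)$ be the event that $\mathcal C(\eta)$ contains a cycle of diameter greater than $R$ surrounding $t$. This event is increasing for inclusion of subspaces.

**Lemma 3.** *We have $\phi(\mathcal A_R(t))\le Ce^{-cR}$, with constants depending only on $r$.*

*Proof.* Let $Z^{vw}$ be the total weight of the subgraphs whose odd vertices are $v$ and $w$. We bound it as in [8] and [11, Lemma 4.1]. Join $v$ to $w$ by an extra polygonal arc of weight $\epsilon$, and reverse the sign of each edge it crosses an odd number of times. Let $Z'$ and $\Lambda'$ correspond to the signed weights on $G$, so that $|Z'|\le Z$ and $\|\Lambda'\|\le r$.

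The right side of (3.1) is now $(Z'+\epsilon Z^{vw})^2$. Differentiating at $\epsilon=0$ expresses $Z^{vw}/Z'$ through the entries of $(1-\Lambda')^{-1}$ between edges at $v$ and edges at $w$, with coefficients of modulus at most one. These entries of $\Lambda'^{\,n}$ vanish for $n<|v-w|-1$. Hence
$$Z^{vw}/Z\le Cr^{|v-w|}. \tag{3.5}$$

Suppose $\mathcal C(\eta)$ contains a cycle through two disjoint edges $e,e'$. Take one of its arcs between their midpoints and add it to every element of $\mathcal C(\eta)$. We obtain $|\mathcal C(\eta)|$ sets of half-edges with loose ends at the two midpoints and with pattern in $\eta_v$ at each $v$. Summing over $\eta$ and erasing the two loose half-edges shows that this event has probability at most $\sum_{v\in e,\,w\in e'}Z^{vw}/Z$.

A cycle around $t$ with diameter in $[n,n+1)$ lies within distance $n+1$ of $t$ and contains two edges at distance at least $n-2$. There are $O(n^4)$ such pairs, and (3.5) completes the proof. ∎

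## 4. Geometrical order at negative bending rigidity

### 4.1. Order parameters and results

The order parameters of [2], evaluated at a triangle $t$, are
$$O=\langle\sigma_{\rm st}\rangle,\qquad T=\langle z\sigma_{\rm st}\rangle,\qquad P=\langle z\rangle .$$
The tetrahedral and piled-up phases both have $T\ne0$. They differ in the symmetry $(\sigma,z)\to(-\sigma,-z)$, which is unbroken in the first and broken in the second. Every local observable odd under this symmetry has zero mean in the tetrahedral phase.

Let $n_R$ be the number of cycles of $\omega_1,\omega_2,\omega_3$ which surround $t$ and have diameter at most $R$. The folds determine the colours up to a permutation, so $n_R$ depends only on the folds near $t$. Thus
$$O_R=\langle(-1)^{n_R}\sigma_{\rm st}\rangle,\qquad P_R=\langle(-1)^{n_R}z\rangle$$
are means of odd local observables. They are $O$ and $P$ with the effect of small droplets removed.

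**Theorem 1.** *If $K<-\frac38\ln3$, then $T\ge c>0$, and every vertex $v$ satisfies*
$${\rm Prob}\big(|X(v)|>n\big)\le Ce^{-cn}.$$

**Theorem 2.** *If $K<-\frac34\ln3$, the probability that $t$ is surrounded by a cycle of some $\omega_i$ of diameter greater than $R$ is at most $Ce^{-cR}$. Consequently*
$$O_R\ge1-2Ce^{-cR},\qquad P_R\ge T-2Ce^{-cR}. \tag{4.1}$$

In the range of Theorem 2, a fixed large $R$ makes $O_R$, $P_R$ and $T$ all bounded away from zero, however far $t$ is from the boundary. The system is therefore piled up. The two theorems give (1.1).

### 4.2. Wrapping on one tetrahedron

*Proof of Theorem 1.* Here $r=\sqrt3\,u^2<1$. Condition on $Y$. By (2.1) and Lemma 1(a), the $\tau_i$ are independent Ising even subgraphs of the $G_i$, with $y_v=u^2$.

Reverse the signs of the edges crossed by a generic ray from $t$ to infinity, and mark the resulting quantities with a prime. The conditional mean of $z\sigma_{\rm st}$ is $\prod_iZ_i'/Z_i$. By Lemma 2 each factor is positive, and
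$$\ln\frac{Z'_i}{Z_i}=-\sum_{n\ge1}\frac{{\rm tr}\,\Lambda_i'^{\,n}-{\rm tr}\,\Lambda_i^n}{2n}.$$
Only closed walks winding around $t$ contribute to the difference of traces. They start on one of $O(n^2)$ edges, so the difference is at most $Cn^2r^n$ in modulus. This gives a positive lower bound on $T$, uniform in $Y$ and $D$.

The minimum of $X_i$ on a triangle changes only across $\tau_i$, and then by one unit. If it has modulus $n$ on $t$, at least $n$ disjoint cycles of $\tau_i$ surround $t$. The outermost has diameter at least a constant times $n$, and Lemma 3 applies. ∎

### 4.3. The conditional weight of the walls $\omega_3$

For the rest of this section $r=\sqrt3\,u<1$, which is the hypothesis of Theorem 2.

Call a vertex *white* if $Y_3=0$ and *black* if $Y_3=1$. Let $G$ be the white part of $G_3$, and put $\zeta=\omega_3\cap G$. Let $H=G_1\cup G_2$. Each edge of $H$ joins a white vertex to a black one.

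Condition on $Y_3$ and on the black part of $\omega_3$. By Lemma 1, $\zeta$ ranges over all even subgraphs of $G$. The sum over $\tau_3$ is a constant, so $\zeta$ has weight
$$u^{|\zeta|}\sum_Su^{2|S|}. \tag{4.2}$$
Here $S=\tau_1\cup\tau_2\subset H$ must be *compatible* with $\zeta$: it has an even number of edges of each colour at each vertex.

By the colour rule, the division of the edges of $H$ at $v$ into two colour classes depends only on the pattern $j=\zeta_v$. For a set $I$ of these edges, put $g_v(j,I)=0$ unless $I$ meets both classes in an even number of edges. Otherwise put $g_v(j,I)=-1$ if $I$ consists of two interlaced pairs of different colours, and $+1$ in the remaining cases. Equivalently,
$$g_v(j,I)={\rm Pf}_I\,N^v_j, \tag{4.3}$$
where $N^v_j$ is antisymmetric, with entries above the diagonal equal to 1 within a class and 0 between classes. A class has at most three edges, so $\|N^v_j\|\le\sqrt3$.

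The closed curves of $\tau_1$ and $\tau_2$ cross an even number of times. The signs thus cancel, and (4.2) equals
$$u^{|\zeta|}\sum_{S\subset H}u^{2|S|}\prod_vg_v(\zeta_v,S_v). \tag{4.4}$$

Only vertices of degree two or three in $G$ carry a dependence on $\zeta$. We describe them in the interior of $D$. At the boundary one simply deletes the edges missing from $H$, which cannot increase any of the norms below.

*Degree three.* Label the edges of $G$ by $k=1,2,3$. Let $j_k$ be the non-zero pattern avoiding edge $k$, let $L_k=\{0,j_k\}$, and let $I_k$ be the pair of edges of $H$ flanking edge $k$. Then $g_v(j,\emptyset)=1$, while $g_v(j,I_k)$ is 1 for $j\in L_k$ and 0 otherwise.

*Degree two.* Write $j=0,1$, and number the six lattice edges $0,\dots,5$ counterclockwise. There are two geometries.

| edges of $G$ | classes for $j=0$ | classes for $j=1$ |
|---|---|---|
| $1,5$ | $\{0,2,4\},\{3\}$ | $\{0,3\},\{2,4\}$ |
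| $0,3$ | $\{1,5\},\{2,4\}$ | $\{1,4\},\{2,5\}$ |

At degree three, $S$ can only forbid an edge to $\zeta$. At degree two, a straight passage of $S$ *forces* $\zeta$ through the vertex. Conditioning on $S$ would therefore introduce sources, and Lemma 3 would not apply. We sum over $S$ instead.

### 4.4. Positivity of the sum over $S$

Take the weights (3.3) with
$$y_v=u\quad\text{at degree three},\qquad y_v=\tfrac32u\quad\text{elsewhere}.$$
They satisfy (3.2). Let $\phi$ be the corresponding measure (3.4). The excess weight at degree two will pay for the forced passages.

For a subspace $L\subset V_v$ and $j\in L$, define local weights $h_v(L,j,I)$. At degree two, set
$$h_v(L,j,I)=q_v(L)\,(2/3)^j\,g_v(j,I).$$
At degree three, the non-zero values are
$$h_v(L,j,\emptyset)=q_v(L),\qquad h_v(\{0\},0,I_k)=1-u,\qquad h_v(L_k,j,I_k)=u. \tag{4.5}$$
At all other vertices, $V_v=\{0\}$ and $h_v=g_v$. In every case
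$$\sum_{L\ni j}h_v(L,j,I)=\begin{cases}g_v(0,I),&j=0,\\ u\,g_v(j,I),&j\ne0.\end{cases} \tag{4.6}$$

For $\zeta\in\mathcal C(\eta)$ put
$$F_\eta(\zeta)=\sum_{S\subset H}u^{2|S|}\prod_vh_v(\eta_v,\zeta_v,S_v).$$
A non-zero term has $S$ compatible with $\zeta$, so it is positive. Thus $F$ defines a probability measure $\mu$ on pairs $(\eta,\zeta)$. By (4.6), its $\zeta$-marginal is the law (4.4). The term $\zeta=S=\emptyset$ gives each $\eta$ positive probability.

**Lemma 4.** *For every $\eta$ and every character $\chi$ of $\mathcal C(\eta)$,*
$$\sum_{\zeta\in\mathcal C(\eta)}\chi(\zeta)F_\eta(\zeta)\ge0. \tag{4.7}$$

*Proof.* The weights (4.5) do not depend on $j\in L$. Hence $F_\eta$ depends on $\zeta$ only at the vertices of degree two with $\eta_v=V_v$. At each of these, write
$$(2/3)^jg_v(j,I)=\tfrac56\Big[\tfrac35g_v(0,I)+\tfrac25g_v(1,I)\Big]+\tfrac16(-1)^j\Big[3g_v(0,I)-2g_v(1,I)\Big]. \tag{4.8}$$
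This expands $F_\eta$ in characters, with one term for each choice of brackets. By orthogonality of characters, it suffices to show that every coefficient is positive. We do so with Lemma 2.

Each bracket has the form $\alpha g_v(0,I)+\beta g_v(1,I)$ with $\alpha+\beta=1$. We claim that it equals ${\rm Pf}_I(\alpha N_0+\beta N_1)$. Only $|I|=4$ needs checking. The Pfaffian is then quadratic, so
$${\rm Pf}(\alpha N_0+\beta N_1)=\alpha\,{\rm Pf}N_0+\beta\,{\rm Pf}N_1-\alpha\beta\,{\rm Pf}(N_0-N_1).$$
In the first geometry, all non-zero entries of $N_0-N_1$ involve edge 0, so its Pfaffian vanishes. In the second, its entries are $m_{15}=m_{24}=1$ and $m_{14}=m_{25}=-1$, so its Pfaffian is $m_{15}m_{24}-m_{14}m_{25}=0$. This proves the claim.

At degree three, (4.5) is $q_v(L)$ times a Pfaffian weight. The entries above the diagonal are all $(1-u)/q_0$ if $L=\{0\}$. There is a single entry $u/q_1=5$ if $L=L_k$, and there is none if $L=V_v$.

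Up to a positive constant, each vertex thus has a Pfaffian weight, with the following bounds.

| vertex | bound on the squared norm |
|---|---|
| degree two, a bracket of (4.8), first geometry | $2\alpha^2+\beta^2+1\le23$ |
| degree two, a bracket of (4.8), second geometry | $2\alpha^2+2\beta^2\le26$ |
| degree three, $\eta_v=\{0\}$ | $3(1-u)^2/(1-\frac75u)^2<15$ |
| degree three, $\eta_v\ne\{0\}$ | $25$ |
| all others, including all black vertices | $3$ |

It remains to absorb the factor $u^{2|S|}$. Multiply the white matrices by $u^3$ and the black matrices by $u$. Each edge of $S$ then receives $u^{3/2}u^{1/2}=u^2$, as required. The white norms become at most $\sqrt{27}\,u^3=r^3$, and the black norms at most $\sqrt3\,u=r$. Both are less than one, so Lemma 2 applies. ∎

### 4.5. Comparison with the Ising model

**Lemma 5.** *For every increasing event $\mathcal A$ depending on $\eta$, we have $\mu(\mathcal A)\le\phi(\mathcal A)$.*

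*Proof.* We use Holley's argument [12]. It suffices to show, for each $v$ and each pair $\eta\le\eta'$ of configurations off $v$, that the conditional law of $\eta_v$ under $\mu$ given $\eta$ is stochastically smaller than that under $\phi$ given $\eta'$. The two irreducible heat-bath chains can then be coupled so as to preserve the order.

Let $\pi\subset V_v$ be the subspace of patterns at $v$ realised by even subgraphs which obey the constraints $\eta'$ off $v$. By (3.4), the conditional law under $\phi$ is
$$\phi_\pi(L)\ \propto\ q_v(L)\,|L\cap\pi|.$$
Every pattern allowed by $\eta$ also lies in $\pi$.

*Degree two.* Set $\eta_v=V_v$, and let $F_j$ be the sum of $F_\eta(\zeta)$ over $\zeta_v=j$. Lemma 4 gives $F_1\le F_0$, and $F_1=0$ if $\pi=\{0\}$. The conditional odds of $V_v$ under $\mu$ are therefore
$$\frac{q_1(F_0+F_1)}{q_0F_0}\le\frac{q_1|\pi|}{q_0},$$
and the right side gives the odds under $\phi_\pi$.

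*Degree three.* Omit the factor $h_v$ from the sums defining $F$. Let $E_0$ and $E_k$ be the total weights with $S_v=\emptyset$ and $\zeta_v=0$ or $j_k$ respectively. Let $A_k$ and $B_k$ be those with $S_v=I_k$ and $\zeta_v=0$ or $j_k$. All are non-negative, and $E_k=B_k=0$ unless $j_k\in\pi$. Normalise so that $E_0=1$. The conditional weights under $\mu$ are
$$\begin{aligned}\{0\}&:\quad q_0+(1-u)\textstyle\sum_kA_k,\\ L_k&:\quad q_1(1+E_k)+u(A_k+B_k),\\ V_v&:\quad q_2(1+E_1+E_2+E_3).\end{aligned} \tag{4.9}$$
Lemma 4, applied with $\eta_v=V_v$ and with $\eta_v=L_k$, gives
$$E_l+E_m\le1+E_k,\qquad u(B_k-A_k)\le q_1(1-E_k), \tag{4.10}$$
where $\{k,l,m\}=\{1,2,3\}$. Adding two instances of the first inequality gives $E_k\le1$.

The non-trivial increasing sets of states are $U_J=\{V_v\}\cup\{L_k:k\in J\}$, for $J\subset\{1,2,3\}$. Their odds under $\phi_\pi$ are $a/b$, where
$$a=q_2|\pi|+q_1\sum_{k\in J}|L_k\cap\pi|,\qquad b=q_0+q_1\sum_{k\notin J}|L_k\cap\pi|.$$
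We first prove that
$$\frac{q_2(1+E_1+E_2+E_3)+q_1\sum_{k\in J}|L_k\cap\pi|}{q_0+q_1\sum_{k\notin J}(1+E_k)}\ \le\ \frac ab \tag{4.11}$$
for any non-negative $E_k$ which vanish when $j_k\notin\pi$ and satisfy the first inequality of (4.10).

Put $d_k=1-E_k$ if $j_k\in\pi$, and $d_k=0$ otherwise. Then (4.11) is equivalent to
$$q_2b\sum_kd_k\ \ge\ q_1a\sum_{k\notin J}d_k. \tag{4.12}$$
Since $u\le2/3$, the weights (3.3) satisfy $q_0q_2\ge2q_1^2$, the condition familiar from [10]. If no $k\notin J$ has $j_k\in\pi$, the right side of (4.12) vanishes. Otherwise there are three cases.

1. If $\dim\pi=1$, then $a\le2q_2+2q_1$ and $b\ge q_0+2q_1$. Hence $q_2b\ge q_1a$.
2. If $\pi=V_v$ and $|J|\le1$, then $a\le4q_2+2q_1$ and $b\ge q_0+4q_1$. Again $q_2b\ge q_1a$.
3. If $\pi=V_v$ and $J=\{l,m\}$, then $a=4q_2+4q_1$ and $b=q_0+2q_1$, so $2q_2b\ge q_1a$. The first inequality of (4.10) reads $d_k\le d_l+d_m$, which supplies the factor two.

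This proves (4.11).

Now split (4.9) into four non-negative measures. For $k=1,2,3$, the $k$-th has mass $(1-u)A_k$ on $\{0\}$ and mass $u(A_k+\min(A_k,B_k))$ on $L_k$. The fourth is the remainder. We show that each non-zero part, once normalised, is stochastically smaller than $\phi_\pi$.

In the $k$-th part, the odds of $L_k$ are at most $u|L_k\cap\pi|/(1-u)$. Apply (4.11) with $J=\{k\}$, taking $E_k=|L_k\cap\pi|-1$ and $E_l=E_m=0$. Since $q_1+q_2=u$ and $q_0+2q_1=1-u$, its left side is exactly this bound. Thus the probability of $L_k$ is at most $\phi_\pi(U_{\{k\}})$, which is the required domination.

The remainder has mass $q_0$ on $\{0\}$ and $q_2(1+E_1+E_2+E_3)$ on $V_v$. Its mass on $L_k$ is
$$q_1(1+E_k)+u\max(B_k-A_k,0).$$
By (4.10), this lies between $q_1(1+E_k)$ and $q_1|L_k\cap\pi|$. The odds of $U_J$ are therefore at most the left side of (4.11). All four parts are dominated by $\phi_\pi$, and so is their mixture. ∎

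*Proof of Theorem 2.* If $\zeta$ has a cycle of diameter greater than $R$ around $t$, then $\mathcal A_R(t)$ occurs. By Lemmas 5 and 3, its probability is at most $Ce^{-cR}$, uniformly in the conditioning of Section 4.3. The same argument applies with black and white exchanged, and to the other two colours. Adding the six bounds proves the first statement.

The spin $\sigma_{\rm st}$ at $t$ equals $-1$ raised to the total number of cycles of the $\omega_i$ around $t$. Thus $(-1)^{n_R}\sigma_{\rm st}=1$ unless one of them has diameter greater than $R$. This gives (4.1). ∎

The proof also shows that $O$ itself tends to 1 as $K\to-\infty$. The constants in Lemma 3 stay uniform as $u$ decreases, while a given vertex lies on $\zeta$ with probability at most $\phi(\eta_v\ne\{0\})$, which tends to zero with $u$.

## 5. Discussion

We have established two kinds of order in the unrestricted 96-vertex model. For $e^{4K/3}<1/\sqrt3$, the sheet stays wrapped on one tetrahedron and its excursions have exponential tails. For $e^{2K/3}<1/\sqrt3$, it also breaks the symmetry $(\sigma,z)\to(-\sigma,-z)$. In particular it is piled up on the interval between $-0.852$ and $-0.824$, which the CVM assigns to the tetrahedral phase.

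Lemma 5 bears on the truncation questioned in [3]. In this range, the Ising comparison which controls the walls of $\sigma_{\rm st}$ survives the inclusion of obtuse folds and no-folds.

We do not claim that the bounds (1.1) are the transition points. The first is the best that holds uniformly in $Y$: when $Y$ is the piled state, the $G_i$ are honeycomb lattices, whose critical Ising weight is $1/\sqrt3$. To go further one must use the dilution of the $G_i$ by the fluctuations of the colouring.

Our results say nothing about the octahedral phase near $K=0$ or about the order of the transitions. Near the threshold of Theorem 2, the symmetry breaking is proved through $O_R$ and $P_R$, and we have no lower bound there on the bare $O$ and $P$.

It also remains open whether a phase with tetrahedral order and no piling exists at all. Height-model arguments place unweighted folding on a tetrahedron exactly at a roughening point, where perturbations suppressing fluctuations are expected to produce order [13,14]. This heuristic suggests that weak piled-up order may extend well into the interval usually assigned to the tetrahedral phase.
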